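\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,mathpazo,amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\tr}{tr}

\title{Hashing Taylor Tensors for Context Attribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Leave-one-out (LOO) attribution scores each of the $n$ tokens in a prompt by
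deleting it. Liaw, Mehta, Velegkas, and Zhou recently showed that, for stable
measurement functions, $\Theta(\min\{n,\sqrt{\log(1/\eps)}/\eps\})$ evaluation
calls are necessary and sufficient to approximate all LOO values within
$O(\eps)$. We give short, elementary proofs of both directions. Our upper bound
retains their dependence on the failure probability and their time and space
guarantees.

For the upper bound, we hash the tokens into buckets and give each token a
random $r$-th root of unity. The resulting estimate of a degree-$r$ Taylor term
lands on each side of the truth with probability at least $1/r$. Two order
statistics therefore certify its accuracy, and no variance has to be estimated.
For the lower bound, we expose the diagonal of a Gaussian matrix one entry at a
time, so that only one-dimensional Gaussians need to be analyzed.
\end{abstract}

\tableofcontents

\section{Introduction}

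Why should a number of model calls that ignores the length of the prompt reveal
the effect of deleting every one of its tokens?

To make the question precise, attach a downweight $w_i\in[0,1]$ to the $i$-th
token, with $0$ meaning present and $1$ meaning deleted. Let $\phi(\bm w)$ be a
scalar measurement of the model, such as the log-probability of a fixed
response. The \emph{leave-one-out (LOO)} values are
$\phi(\bm e_1),\dots,\phi(\bm e_n)$. Liaw, Mehta, Velegkas, and
Zhou~\cite{LMVZ26} determined how many evaluation calls it takes to approximate
all of them, where a call may also return directional derivatives of
$\nabla\phi$.

\begin{center}
\fbox{\parbox{0.93\textwidth}{We prove their theorem in full, using no
concentration tool beyond Markov's inequality and the union bound.}}
\end{center}

\subsection{Our Contributions}

\paragraph{Stability.}
Following Gunn~\cite{Gun26}, the hypothesis on $\phi$ is that its Taylor tensors
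decay in Frobenius norm (Definition~\ref{def:stability}). Informally, we call
$\phi$ \emph{stable} if the degree-$r$ tensor has norm $O(4^{-r})$.

\begin{theorem}[Informal; {\cite[Theorem~1.1]{LMVZ26}}; see
Theorems~\ref{thm:upper} and~\ref{thm:lower}]
Let $\eps>0$ be sufficiently small.
\begin{itemize}
\item Some randomized algorithm uses $O(\min\{n,\sqrt{\log(1/\eps)}/\eps\})$
calls and, for every stable $\phi$, finds all LOO values within $O(\eps)$ with
probability $0.99$.
\item Every algorithm with this accuracy guarantee uses
$\Omega(\min\{n,\sqrt{\log(1/\eps)}/\eps\})$ calls.
\end{itemize}
\end{theorem}

\paragraph{Technical Contributions.}
The theorem belongs to \cite{LMVZ26}, and our contribution is the proof. Their
upper bound combines second and fourth moments of Gaussian tensors, a
concentration theorem for trimmed means, estimates of the variances themselves,
and a separate argument for coordinates of small variance. We analyze a
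different estimator, for which one second-moment calculation and two binomial
tail bounds suffice. Their lower bound computes the joint conditional covariance
of a diagonal and splits off an independent part. We need the conditional
variance of only one entry.

The only outside theorem we rely on, apart from textbook facts, is the cost of
backpropagation. The new proofs also give slightly more: the running time has no
hidden logarithms, the space has no factor $1/\eps$, and the lower bound does
not assume $n\ge1/\eps$.

\subsection{Related Works}

\paragraph{Context and Data Attribution.}
Practical context attribution methods include \cite{CSGM24,LKR25}.
Gunn~\cite{Gun26} introduced stability and sketched Taylor tensors along random
complex directions. We take three ideas from \cite{LMVZ26}: differentiating the
gradient circuit, treating the Taylor degrees separately, and computing the
least reliable coordinates exactly. We know of no proof of their theorem other
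than the original.

\paragraph{Hashing and Diagonal Estimation.}
For matrices, our sketch is CountSketch~\cite{CCF02} applied to every row. It
can also be viewed as the diagonal estimator of \cite{BKS07} combined with a
random coloring, as in stochastic probing~\cite{FRS23}. The symmetry of
CountSketch errors is exploited in \cite{MP14}. Diagonals of tensors are
estimated in \cite{VPK25}, and hashing with fourth roots of unity appears in
\cite{SKPK26}. Gunn~\cite[Lemma~2]{Gun26} averages over a phase applied to all
directions but one in order to compute an expectation. We use the same rotation
to control a sign.

\paragraph{Order-Statistic Intervals.}
Confidence intervals with order statistics as endpoints are
classical~\cite{ST45}. HulC~\cite{KBW21} and its extension~\cite{PK24} use them
to avoid variance estimation when an estimator falls on both sides of its target
often enough. We apply this principle.

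\paragraph{Matrix--Vector Lower Bounds.}
Amsel et al.~\cite{ACD24} proved lower bounds for diagonal estimation in
Frobenius norm, and conditioning a Gaussian matrix on adaptive queries is a
standard technique~\cite{SER18,JPWZ21}. Our hard instance and the reduction to
matrix--vector products are those of \cite{LMVZ26}.

\section{Technical Overview}

The value $\phi(\bm e_i)$ is the sum of the $i$-th diagonal entries of the
Taylor tensors of $\phi$. One call contracts a Taylor tensor against a vector of
our choice in all indices but one. The task is therefore to estimate the
diagonal of a tensor from such contractions.

\subsection{Our Approach}

\paragraph{Matrices.}
Suppose $\norm A_F\le1$. Hashing into $b$ buckets with random signs costs $b$
products and estimates the diagonal with total mean squared error at most $1/b$.
Hence only $O(1/(b\eps^2))$ \emph{heavy} coordinates have a constant chance of
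error above $\eps$. Repeat the sketch $O(k)$ times, where
$k\approx\log(1/\eps)$, and form an interval for each coordinate from two order
statistics.

For a light coordinate, the interval lies within $\eps$ of the truth. For a
heavy one, it contains the truth, because the error is symmetric. So a narrow
interval is always accurate, and few intervals are wide. Computing the wide ones
exactly brings the cost to $O(kb+1/(b\eps^2))$, which is $O(\sqrt k/\eps)$ for
the best $b$.

\paragraph{Tensors.}
At order $r>2$, the error need not be symmetric. Our main observation is that,
with $r$-th roots of unity in place of signs, the error is one of $r$
identically distributed variables that sum to zero. Each side of the truth then
has probability at least $1/r$. The decay $4^{-r}$ easily pays for this loss.

\subsection{Query Complexity Lower Bound}

Until half of the dimensions of a Gaussian symmetric matrix have been queried,
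some diagonal entry retains constant variance. After the algorithm has fixed its
answers, we test it on such an entry, reveal that column, and repeat. In
dimension $d$ it must pass $d/4$ tests in a row, which forces an error of order
$\sqrt{\log d}$.

\section{Preliminaries}

\subsection{Notation}

Let $[n]=\{1,\dots,n\}$, and let $\bm e_1,\dots,\bm e_n$ be the standard basis.
Logarithms without a base are natural. Inside asymptotic notation,
$\log(1/\eps)$ is read as at least $1$.

Let $T$ be a symmetric tensor of order $r\ge2$ on $n$ coordinates. Its Frobenius
norm $\norm T_F$ is the Euclidean norm of its $n^r$ entries. For
$J=(j_1,\dots,j_{r-1})\in[n]^{r-1}$ and $\bm g\in\C^n$, put
$g_J=g_{j_1}\cdots g_{j_{r-1}}$. The \emph{probe} of $T$ at $\bm g$ is the
vector $T\{\bm g\}\in\C^n$ with entries
\[
 T\{\bm g\}_i=\sum_{J\in[n]^{r-1}}T_{iJ}\,g_J .
\]
In particular, the diagonal entry $T_{i\cdots i}$ equals $T\{\bm e_i\}_i$.

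\subsection{Arithmetic Circuits and Computation}

We use the model of \cite{LMVZ26}. An \emph{arithmetic circuit} is a directed
acyclic graph of sum and product gates over input variables and complex
constants. Its size is the largest of its numbers of inputs, outputs, and edges.
Arithmetic operations, comparisons, memory accesses, and random draws have unit
cost.

A circuit $\phi:\C^n\to\C$ computes a polynomial. Its Taylor tensors
$T^{(r)}=D^r\phi(\bm0)/r!$ are symmetric, and they are real if $\phi$ is real on
$[0,1]^n$. Taylor's formula gives the finite expansion
\begin{equation}\label{eq:taylor}
 \phi(\bm e_i)=\phi(\bm0)+\partial_i\phi(\bm0)+\sum_{r\ge2}T^{(r)}_{i\cdots i}.
\end{equation}

\begin{definition}[Evaluation Calls; {\cite[Definition~5.3]{LMVZ26}}]
\label{def:oracle}
A call specifies $\bm w,\bm g\in\C^n$ and an order $N\ge1$, possibly depending
on earlier answers. It returns $\phi(\bm w)$ and the derivatives of
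$z\mapsto\nabla\phi(\bm w+z\bm g)$ at $z=0$ of orders $0,\dots,N$. In the lower
bound, $\phi(\bm0)$ and $\nabla\phi(\bm0)$ are supplied at no cost.
\end{definition}

\section{The Toolkit}

Section~\ref{sec:hash} analyzes one hashed sketch, and
Section~\ref{sec:intervals} turns repeated sketches into a diagonal estimator.
Section~\ref{sec:diff} recalls how to probe a Taylor tensor. In the first two
subsections, $T$ is a real symmetric tensor of order $r\ge2$ with diagonal
entries $\theta_i=T_{i\cdots i}$.

\subsection{Hashed Sketches of Symmetric Tensors}\label{sec:hash}

\begin{definition}[Hashed Sketch]
Independently for each $j\in[n]$, draw a uniform bucket $h(j)\in[b]$ and an
independent uniform $r$-th root of unity $\sigma_j$. Probe $T$ at the $b$
vectors $\bm g_a=\sum_{j:\,h(j)=a}\sigma_j\bm e_j$, $a\in[b]$. The \emph{hashed
sketch} is the vector $\bm X\in\R^n$ given by
\[
 X_i=\operatorname{Re}\bigl(\overline{\sigma_i}^{\,r-1}\,
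       T\{\bm g_{h(i)}\}_i\bigr).
\]
\end{definition}

\begin{lemma}[Hashed Sketch Errors]\label{lem:sketch}
If $b\ge2^{r-1}$, then the following hold.
\begin{enumerate}[(i)]
\item $\sum_i\E(X_i-\theta_i)^2\le2^{r-1}\norm T_F^2/b$.
\item For every $i$, both $\Pr(X_i\le\theta_i)$ and $\Pr(X_i\ge\theta_i)$ are at
least $1/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$ and put $\bm\zeta=\overline{\sigma_i}\,\bm g_{h(i)}$. Then $\zeta_i=1$,
and the other coordinates of $\bm\zeta$ are independent. Each is a uniform
$r$-th root of unity with probability $1/b$, and is zero otherwise. We have
\[
 X_i-\theta_i=\operatorname{Re}Y,\qquad
 Y=\sum_{J\ne(i,\dots,i)}T_{iJ}\,\zeta_J .
\]

For (i), let $s(J)\ge1$ count the distinct indices other than $i$ in $J$. No
index occurs $r$ or more times in a tuple. Hence
$\E[\zeta_J\overline{\zeta_{J'}}]=0$ unless every $j\ne i$ occurs equally often
in $J$ and $J'$, that is, unless $J'$ is a rearrangement of $J$. In that case
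the expectation is $b^{-s(J)}$, and $T_{iJ'}=T_{iJ}$. A rearrangement is a word
of length $r-1$ over at most $s(J)+1\le2^{s(J)}$ letters, so there are at most
$2^{(r-1)s(J)}$ of them. Therefore
\[
 \E|Y|^2\le\sum_{J\ne(i,\dots,i)}T_{iJ}^2\Bigl(\frac{2^{r-1}}b\Bigr)^{s(J)}
 \le\frac{2^{r-1}}b\sum_JT_{iJ}^2 .
\]
Summing over $i$ proves (i).

For (ii), let $\omega$ be an $r$-th root of unity. Obtain $Y_\omega$ from $Y$ by
replacing $\zeta_j$ with $\omega\zeta_j$ for all $j\ne i$. Then $Y_\omega$ has
the same law as $Y$. Each term of $Y$ has been multiplied by a power $\omega^a$
with $1\le a\le r-1$, so $\sum_\omega Y_\omega=0$. Thus, in every outcome, one
of the $r$ numbers $\operatorname{Re}Y_\omega$ is nonpositive and one is
nonnegative. A union bound over $\omega$ proves (ii).
\end{proof}

\subsection{Diagonal Estimation by Order Statistics}\label{sec:intervals}

Algorithm~\ref{alg:diag} forms an interval for every diagonal entry and spends
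its remaining probes on the widest ones. It does not need to know $\norm T_F$.

\begin{algorithm}[htbp]
\DontPrintSemicolon
\caption{Diagonal Estimation}\label{alg:diag}
\KwIn{Probe access to $T$ of order $r$; integers $b\ge2^{r-1}$ and $k\ge1$.}
Draw $4rk$ independent hashed sketches, each with $b$ buckets.\;
For each $i$, let $\ell_i$ be the $k$-th smallest and $u_i$ the $k$-th largest
of their $i$-th entries.\;
Let $F$ index the $\min\{rkb,n\}$ largest widths $u_i-\ell_i$, with ties broken
in any way.\;
Return $\widehat\theta_i=T\{\bm e_i\}_i$ for $i\in F$, and
$\widehat\theta_i=\ell_i$ for $i\notin F$.\;
\end{algorithm}

\begin{proposition}[Diagonal Estimation]\label{prop:diag}
Algorithm~\ref{alg:diag} makes at most $5rkb$ probes. With probability at least
$1-2rkb\,2^{-k}$,
\[
 \max_i|\widehat\theta_i-\theta_i|\le\frac{7\cdot2^{r/2}}{b\sqrt k}\norm T_F .
\]
\end{proposition}

\begin{proof}
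The probe count is immediate, and we may assume $T\ne0$. For a single hashed
sketch $\bm X$, define
\[
 \eta=\frac{\sqrt{12}\cdot2^{r/2}}{b\sqrt k}\norm T_F,\qquad
 \lambda_i=24r\Pr(|X_i-\theta_i|>\eta).
\]
Markov's inequality and Lemma~\ref{lem:sketch}(i) give $\sum_i\lambda_i\le rkb$.
Call $i$ \emph{heavy} if $\lambda_i>1$ and \emph{light} otherwise. At most $rkb$
coordinates are heavy.

\step{Light Coordinates.}
We have $[\ell_i,u_i]\subseteq[\theta_i-\eta,\theta_i+\eta]$ unless some $k$
sketches all miss $\theta_i$ by more than $\eta$. For light $i$, the latter
event has probability at most
\[
 \binom{4rk}{k}\Bigl(\frac{\lambda_i}{24r}\Bigr)^k
 \le\Bigl(\frac{e\lambda_i}6\Bigr)^k\le\lambda_i2^{-k}.
\]

\step{Heavy Coordinates.}
Let $S$ count the sketches whose $i$-th entry is at most $\theta_i$. By Markov's
inequality and Lemma~\ref{lem:sketch}(ii),
\[
 \Pr(\ell_i>\theta_i)=\Pr(S<k)\le2^k\E2^{-S}
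 \le2^k\Bigl(1-\frac1{2r}\Bigr)^{4rk}\le\Bigl(\frac2{e^2}\Bigr)^k\le2^{-k}.
\]
The same bound holds for $\Pr(u_i<\theta_i)$. So for heavy $i$, we have
$\theta_i\in[\ell_i,u_i]$ except with probability $2\cdot2^{-k}\le2\lambda_i2^{-k}$.

\step{Estimation Error.}
The failure probabilities above sum to at most $2rkb\,2^{-k}$. Suppose that no
failure occurs. Only heavy coordinates can then have width above $2\eta$, so all
such coordinates belong to $F$ and are computed exactly. Outside $F$, a light
coordinate has error at most $\eta$, and a heavy one has error at most
$u_i-\ell_i\le2\eta$. Finally, $2\sqrt{12}<7$.
\end{proof}

\subsection{Backward and Forward Differentiation}\label{sec:diff}

\begin{proposition}[Backpropagation; \cite{BS83}]\label{prop:backprop}
A circuit $\phi:\C^n\to\C$ can be converted, in time $O(\size(\phi))$, into a
circuit of size $O(\size(\phi))$ that computes $(\phi,\nabla\phi)$.
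\end{proposition}

As observed in \cite{LMVZ26}, differentiating the Taylor expansion gives
\[
 \nabla\phi(z\bm g)=\nabla\phi(\bm0)+\sum_{r\ge2}r\,z^{r-1}\,T^{(r)}\{\bm g\}.
\]
Thus a probe of $T^{(r)}$ is one evaluation call. To compute it, run the circuit
of Proposition~\ref{prop:backprop} on $z\bm g$ over the ring $\C[z]/(z^r)$. With
schoolbook multiplication, this takes $O(r^2\size(\phi))$ operations and
$O(r\size(\phi))$ space.

\section{Context Attribution}

\subsection{The Context Attribution Problem}

We are given a circuit $\phi:\C^n\to\C$ that is real on $[0,1]^n$, and we must
output estimates $\widehat L_i$ of $\phi(\bm e_i)$ for all $i\in[n]$. Accuracy
is measured through the following condition. The function $\alpha$ is not given
to the algorithm.

\begin{definition}[Stability; \cite{Gun26,LMVZ26}]\label{def:stability}
For $\alpha:(0,\infty)\to[0,\infty]$, the circuit $\phi$ is
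\emph{$\alpha$-stable} if $\norm{T^{(r)}}_F\le\alpha(B)B^{-r}$ whenever $B>0$
and $r\ge1$.
\end{definition}

\subsection{Our Attribution Algorithm}

The next theorem contains \cite[Theorem~5.1]{LMVZ26}. There, the time and space
bounds are $\widetilde O(\size(\phi)\Lambda)$ and
$\widetilde O(\size(\phi)+n\Lambda)$, with $\Lambda$ as below and with
$\widetilde O$ hiding factors polylogarithmic in $1/\eps$.

\begin{theorem}[LOO Attribution]\label{thm:upper}
Let $\eps,\delta\in(0,1)$ and
$\Lambda=\bigl(\sqrt{\log(1/\eps)}+\log(1/\delta)\bigr)/\eps$. A randomized
algorithm achieves the following for every circuit $\phi:\C^n\to\C$ that is real
on $[0,1]^n$.
\begin{enumerate}[(i)]
\item It performs $O(\size(\phi)\Lambda)$ operations in auxiliary space
$O\bigl(\log\frac1\eps\cdot(\size(\phi)+n\log\frac1{\eps\delta})\bigr)$.
\item If $\phi$ is $\alpha$-stable with $\alpha(4)<\infty$, then
$\max_i|\widehat L_i-\phi(\bm e_i)|\le\eps\alpha(4)$ with probability at least
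$1-\delta$.
\item It makes $O(\min\{n,\Lambda\})$ evaluation calls.
\end{enumerate}
\end{theorem}

\paragraph{Algorithm Description.}
Set
\[
 N=\Bigl\lceil\log_4\frac1\eps\Bigr\rceil,\qquad
 k=2\Bigl\lceil\log_2\frac{64}{\eps\delta}\Bigr\rceil,\qquad
 b_r=2^r+\Bigl\lfloor\frac{2^{5-r}}{\eps\sqrt k}\Bigr\rfloor,\qquad
 Q=1+5k\sum_{r=2}^Nrb_r .
\]
If $n\le Q$, evaluate every $\phi(\bm e_i)$ directly. Otherwise, obtain
$\phi(\bm0)$ and $\nabla\phi(\bm0)$ with one call. For $r=2,\dots,N$, run
Algorithm~\ref{alg:diag} on $T^{(r)}$ with parameters $b_r$ and $k$, and call
its output $\widehat\theta^{(r)}$. Return
\[
 \widehat L_i=\phi(\bm0)+\partial_i\phi(\bm0)+\sum_{r=2}^N\widehat\theta^{(r)}_i .
\]

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Direct evaluation is exact, so for (ii) we may assume $n>Q$.

\step{Failure Probability.}
Since $2N\le2^N$, $4^N\le4/\eps$, and $k\ge4$,
\[
 \sum_{r=2}^Nrb_r\le N2^{N+1}+\frac{32}{\eps\sqrt k}\sum_{r\ge2}r2^{-r}
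 \le\frac4\eps+\frac{24}\eps=\frac{28}\eps .
\]
By Proposition~\ref{prop:diag} and $k\le2^{k/2}$, the probability that some run
fails is at most $56k2^{-k}/\eps\le56\cdot2^{-k/2}/\eps\le\delta$.

\step{Estimation Error.}
Suppose that every run succeeds. We have $b_r\sqrt k\ge2^{5-r}/\eps$ and
$\norm{T^{(r)}}_F\le4^{-r}\alpha(4)$. Proposition~\ref{prop:diag} therefore
bounds the error at degree $r\le N$ by $\frac7{32}2^{-r/2}\eps\alpha(4)$. Each
omitted degree $r>N$ contributes at most $4^{-r}\alpha(4)$ to \eqref{eq:taylor}.
Hence, for every $i$,
\[
 |\widehat L_i-\phi(\bm e_i)|
 \le\alpha(4)\Bigl(\frac{7\eps}{32}\sum_{r\ge2}2^{-r/2}+\sum_{r>N}4^{-r}\Bigr)
 \le\alpha(4)\Bigl(\frac{7\eps}{16}+\frac\eps3\Bigr)\le\eps\alpha(4).
\]

\step{Calls, Time, and Space.}
Since $k=O(N+\log(1/\delta))$ and $N^42^N=O(4^N)=O(1/\eps)$,
\begin{equation}\label{eq:cost}
 k\sum_{r=2}^Nr^3b_r=O\Bigl(kN^32^N+\frac{\sqrt k}\eps\Bigr)=O(\Lambda).
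\end{equation}
In particular $Q=O(\Lambda)$. The algorithm makes at most $\min\{n,Q\}$ calls,
which proves (iii).

Direct evaluation, when it is used, takes $O(Q\size(\phi))$ operations and
$O(\size(\phi))$ space. Otherwise, degree $r$ uses at most $5rkb_r$ probes of
cost $O(r^2\size(\phi))$ each. Because $n\le\size(\phi)$, this also covers
forming the probe vectors and finding $\ell_i$, $u_i$, and $F$ by linear-time
selection. So \eqref{eq:cost} gives the time bound. Processing one degree at a
time, we store one circuit evaluation and at most $4Nk$ sketches. This takes
$O(N\size(\phi)+nNk)$ space, which proves (i).
\end{proof}

\subsection{Query Complexity Lower Bound}

The next theorem contains \cite[Theorem~5.5]{LMVZ26}. For a real symmetric
matrix $A$, let $\phi_A(\bm w)=\bm w^\top A\bm w$. Its LOO values are the
entries $A_{ii}$, and its only nonzero Taylor tensor is $T^{(2)}=A$. If
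$\norm A_F\le1/16$, then $\phi_A$ is $\alpha$-stable with $\alpha(B)=B^2/16$, so
that $\alpha(4)=1$.

\begin{theorem}[Oracle Query Lower Bound]\label{thm:lower}
Let $0<\eps\le2^{-24}$ and $n\ge1$. Suppose a randomized adaptive procedure
accesses $\phi_A$ through at most $q$ calls as in Definition~\ref{def:oracle}.
Suppose also that, for every real symmetric $n\times n$ matrix $A$ with
$\norm A_F\le1/16$, it achieves $\max_i|\widehat L_i-A_{ii}|\le\eps$ with
probability at least $2/3$. Then
\[
 q\ge2^{-12}\min\Bigl\{n,\frac{\sqrt{\log(1/\eps)}}\eps\Bigr\}.
\]
\end{theorem}

We begin with a standard fact about adaptive measurements.

\begin{lemma}[Gaussian Conditioning]\label{lem:conditioning}
Let $G$ be a standard Gaussian vector in a Euclidean space. Observe
$\langle G,H_1\rangle,\dots,\langle G,H_t\rangle$, where each $H_j$ is a
function of the earlier observations. Given these observations, the projection
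of $G$ onto $\{H_1,\dots,H_t\}^\perp$ is a standard Gaussian vector in that
subspace.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Condition on the first
$t-1$ observations. They fix $H_t$ and $W=\{H_1,\dots,H_{t-1}\}^\perp$, and they
determine the component of $G$ in $W^\perp$. The component in $W$ is standard
Gaussian. The last observation reveals only its part along the projection of
$H_t$ onto $W$, and this is independent of its part in $W\cap H_t^\perp$.
\end{proof}

From now on, $G$ is a standard Gaussian vector in the space of real symmetric
$d\times d$ matrices with the Frobenius inner product. A product $G\bm x$ with
$\bm x\in\R^d$ consists of the $d$ observations
$\langle G,(\bm e_j\bm x^\top+\bm x\bm e_j^\top)/2\rangle$, $j\in[d]$.

\begin{lemma}[Sequential Exposure]\label{lem:exposure}
Let $d=4m$. If a deterministic procedure outputs $\widehat L\in\R^d$ after $m$
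adaptive real matrix--vector products with $G$, then for every $\tau>0$,
\[
 \Pr\Bigl(\max_i|\widehat L_i-G_{ii}|\le\tau\Bigr)
 \le\bigl(1-e^{-4\tau^2}\bigr)^{m/2}.
\]
\end{lemma}

\begin{proof}
Once $\widehat L$ is fixed, we carry out $m$ further rounds of one product each.
At the start of a round, let $P$ project onto the orthogonal complement of all
vectors queried so far. There are at most $2m$ such vectors, so $\tr P\ge d/2$.
Let $i$ be the first index with $P_{ii}\ge1/2$. In this round we query
$\bm e_i$, and we say that the round \emph{passes} if
$|\widehat L_i-G_{ii}|\le\tau$.

Condition on all products made before the round. Put $\bm p=P\bm e_i$ and
$\bm v=\bm e_i-\bm p$, so that
\[
 G_{ii}=\langle G,\bm p\bm p^\top\rangle+(2\bm p+\bm v)^\top G\bm v .
\]
The second term is known, because $\bm v$ lies in the span of the queries. Since
$\bm p$ is orthogonal to every query, $\bm p\bm p^\top$ is orthogonal to every
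matrix measured so far. By Lemma~\ref{lem:conditioning}, $G_{ii}$ is
conditionally Gaussian with standard deviation
$\norm{\bm p\bm p^\top}_F=P_{ii}\ge1/2$.

Among intervals of a given length, the one centered at the mean has the most
Gaussian mass. So, for independent standard normals $Z$ and $Z'$, the round
passes with conditional probability at most
\[
 \Pr(|Z|\le2\tau)\le\Pr\bigl(Z^2+Z'^2\le8\tau^2\bigr)^{1/2}
 =\bigl(1-e^{-4\tau^2}\bigr)^{1/2}.
\]
The product $G\bm e_i$ reveals whether the round passed, so these bounds
multiply over the $m$ rounds. The event in the lemma requires every round to
pass.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We have $q\ge1$, since the free information does not distinguish the matrices
$\pm\bm e_1\bm e_1^\top/16$. Put $m=4q$ and $d=16q$. If $d>n$, we are done.
Otherwise, let $A$ be $G/(64d)$ padded with zeros to size $n\times n$, and run
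the procedure on $\phi_A$, stopping it after $q$ calls if necessary.

\step{Reduction.}
Since $\nabla\phi_A(\bm w+z\bm g)=2A\bm w+2zA\bm g$, the answer to a call is
determined by $A\bm w$ and $A\bm g$. Separating real and imaginary parts, we can
simulate the whole run with $m$ real products with $G$. Moreover,
$\E\norm G_F^2=d(d+1)/2\le d^2$, so Markov's inequality gives
$\norm A_F\le1/16$ with probability at least $15/16$. With probability at least
$\frac23\cdot\frac{15}{16}>\frac12$, the rescaled outputs therefore estimate
every $G_{ii}$ within $\tau=64d\eps=2^{10}q\eps$.

\step{Evaluation Count.}
Apply Lemma~\ref{lem:exposure} for each value of the internal randomness and
average. This gives
\[
 \frac12\le\bigl(1-e^{-4\tau^2}\bigr)^{2q}\le\exp\bigl(-2qe^{-4\tau^2}\bigr).
\]
Hence $2qe^{-4\tau^2}\le1$, which rearranges to
\[
 q\ge2^{-11}\frac{\sqrt{\log(2q)}}\eps .
\]
As $\sqrt{\log2}>1/2$, we first obtain $q\ge2^{-12}/\eps\ge\eps^{-1/2}$.
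Substituting this into the right-hand side yields
$q\ge2^{-12}\sqrt{\log(1/\eps)}/\eps$.
\end{proof}

\end{document}
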